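\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bdy}{\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Finding planar surfaces by counting boundary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Jaco, Rubinstein and Sedgwick that one can decide whether a link-manifold contains an essential planar surface, and construct such a surface when it exists. It is shown that every normal surface is a sum of normal surfaces of computably bounded size which together have at least as many boundary curves as it has. For a planar surface, Euler characteristic then forces one summand, or its double, to have genus zero. The proof uses no Dehn fillings, no special triangulations and no induction on boundary components. It applies without change to manifolds with boundary of any genus.
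\end{abstract}

\maketitle

\section{Introduction}

Haken's method for finding a surface in a $3$--manifold is to write it as a sum of normal surfaces from a finite list and to show that some summand is as good as the sum. This works well when the type of the surface is detected by the Euler characteristic, which is additive. Planarity is not detected in this way. Write $\abs{X}$ for the number of components of $X$. A connected surface $P$ with nonempty boundary is {\it planar} exactly when
$$\chi(P)+\abs{\bdy P}=2,$$
and a sum can have many more boundary curves than its summands. On a torus, for instance, two curves in the classes $(1,n)$ and $(n,1)$ add up to $n+1$ curves in the class $(1,1)$.

Jaco, Rubinstein and Sedgwick overcame this difficulty for {\it link-manifolds}, the compact orientable $3$--manifolds bounded by one or more tori \cite[Theorem 4.6]{JRS}.

\begin{thm*}
There is an algorithm that takes a triangulated link-manifold $M$ and either constructs a properly embedded, essential, planar surface in $M$ or determines that $M$ has none.
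\end{thm*}

Their proof, the only one we know of, starts from a $0$--efficient triangulation and bounds one boundary slope of the planar surface by an average length estimate. Each candidate slope is filled with a minimal layered solid torus. The classification of normal surfaces in these solid tori is used to re-write the surface as a new sum, and the process is repeated on the remaining boundary tori. The same scheme of finding a short curve, filling along it and recursing underlies the later algorithms of Matou\v{s}ek, Sedgwick, Tancer and Wagner for embeddability in $S^3$ \cite{MSTW} and of de Mesmay and Tancer for recognizing link complements \cite{dMT}.

In Section 3 we prove a combinatorial statement that replaces this whole process.

\begin{prop*}
From a triangulation of a compact orientable $3$--manifold one can compute a number $N$ such that every normal surface $F$ is a sum $\sum F_i$ of connected normal surfaces, each having at most $N$ normal disks, with $\abs{\bdy F}\le\sum\abs{\bdy F_i}$.
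\end{prop*}

In the example above, curves are gained because long curves break up into short ones, and the idea is to prevent this. By the pigeonhole principle, there is a wide range of lengths taken by no curve of $\bdy F$. We decompose $F$ so that the curves below this range are handed out whole to the summands. Each curve above the range is longer than the entire boundary of any summand, so there cannot be more of these curves than there are summands contributing to them.

In Section 4 we deduce the theorem, for all compact orientable $3$--manifolds. The results we quote are collected in Section 2. They are standard facts of normal surface theory, and \cite{JRS} relies on them as well. The two theorems of \cite{JRS} on punctured-disks with prescribed slopes have a separate proof there and are not treated here.

Several ideas are borrowed. Decomposing a surface anew once its short boundary curves are fixed is the re-writing principle of \cite{JRS}, and Section 5.1 of that paper prescribes a slope by linear equations. Our comparison of lengths descends from the average length estimate of Jaco and Rubinstein \cite{JS,JRS}. Normal coordinates refined by points on the edges appear in the marked triangulations of \cite{MSTW}. Lemma \ref{lengths} is Kneser's counting argument \cite{Kn}, and finding an empty range of scales by pigeonhole is a familiar device. What we add is the inequality of the proposition. Unlike the average length estimate it does not involve Euler characteristic, so disk and annulus summands need no special treatment and one decomposition is enough.

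\section{Background material}

We work in the PL category. Throughout, $M$ is a compact orientable $3$--manifold given by a triangulation, which we may subdivide to make it simplicial. Surfaces in $M$ are compact and properly embedded.

A {\it compressing disk} for a surface $F$ is a disk $D$ such that $D\cap F=\bdy D$ and $\bdy D$ bounds no disk in $F$. A {\it $\bdy$--compressing disk} is a disk $D$ such that $D\cap F$ and $D\cap\bdy M$ are complementary arcs of $\bdy D$ and $D\cap F$ cuts no disk off $F$. The surface is {\it incompressible}, or {\it $\bdy$--incompressible}, if it has no disk of the respective kind. A planar surface is {\it essential} if it is incompressible and $\bdy$--incompressible and is not a disk whose boundary bounds a disk in $\bdy M$. Remark \ref{wording} compares this with the wording of \cite{JRS}.

\subsection{Normal curves and surfaces.}
For the facts in the next three paragraphs see \cite{Hak} or \cite[Chapter 3]{Mat}.

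A {\it solution} of a finite system of homogeneous linear equations with integer coefficients will always mean a solution in nonnegative integers, and $\norm{u}$ denotes the sum of the coordinates of $u$. A nonzero solution is {\it fundamental} if it is not the sum of two nonzero solutions. There are finitely many fundamental solutions, they can be computed, and every solution is a sum of them.

A {\it normal curve} $C$ in $\bdy M$ is a closed $1$--submanifold, possibly empty or disconnected, that meets each triangle in {\it normal arcs}, that is, arcs joining the interiors of distinct edges. Each triangle has three types of normal arc. The vector $v(C)$ counting the arcs of each type determines $C$ up to normal isotopy. The {\it length} of $C$ is $\norm{v(C)}$.

Likewise, a normal surface $F$ is determined up to normal isotopy by the vector $x$ counting its normal triangles and quadrilaterals of each type. The vectors that occur are the solutions of the {\it matching equations} that are {\it admissible}, meaning that they use at most one quadrilateral type in each tetrahedron. We have $v(\bdy F)=\bdy x$ for a fixed integral linear map $\bdy$. Sums and multiples of normal surfaces are defined by adding vectors, and $\chi$ is additive. If $F$ is connected, then $2F$ is the frontier of a regular neighborhood of $F$. The {\it weight} of $F$ is the number of points in which it meets the $1$--skeleton.

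\begin{thm}\label{summands}
Suppose $M$ is irreducible and $\bdy$--irreducible. Let $F$ be a connected, orientable, incompressible and $\bdy$--incompressible surface in $M$, other than a sphere or a disk.
\begin{enumerate}
\item[(a)] $F$ is isotopic to a normal surface of least weight in its isotopy class.
\item[(b)] If $F$ is such a normal surface and $nF=G_1+G_2$ for some $n\ge1$, then $G_1$ and $G_2$ are incompressible and $\bdy$--incompressible, and they have no component of positive Euler characteristic.
\end{enumerate}
\end{thm}

Part (a) is Haken's normalization; see \cite[Proposition 3.3.24]{Mat}. Part (b) is due to Jaco and Tollefson \cite[Theorem 6.5 and Lemma 6.6]{JT}, extending work of Jaco and Oertel \cite{JO}; we quote it in the form given in \cite[Section 2.2]{Jac}. It gives no upper bound on the genus of a summand.

\subsection{Classical algorithms.}
If $\Sigma$ is a finite union of disjoint $2$--spheres in the interior of $M$, let $M_\Sigma$ be the result of cutting $M$ along $\Sigma$ and capping the new boundary spheres with balls. Thus $\bdy M_\Sigma=\bdy M$.

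\begin{thm}\label{algorithms}
There are algorithms for the following tasks.
\begin{enumerate}
\item[(a)] Given $M$, construct such a $\Sigma$, possibly empty, so that no sphere of $\Sigma$ bounds a ball and every component of $M_\Sigma$ is irreducible.
\item[(b)] Given an irreducible $M$, decide whether it is $\bdy$--irreducible and, if it is not, construct an essential disk.
\item[(c)] Given a connected orientable normal surface in an irreducible, $\bdy$--irreducible $M$, decide whether it is incompressible and $\bdy$--incompressible.
\end{enumerate}
\end{thm}

Part (a) is Kneser's decomposition \cite{Kn}, made effective by normal surface theory and the recognition of $S^3$ \cite{Rub,Tho}. Parts (b) and (c) go back to Haken. See \cite[Section 4.1]{Mat} and \cite{JT}.

\section{Counting boundary curves}

This section needs no irreducibility or incompressibility hypothesis. Let $m$ be the number of triangles in $\bdy M$.

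\begin{lem}\label{lengths}
The components of a normal curve $C$ in $\bdy M$ have at most $6m$ different lengths.
\end{lem}

\begin{proof}
The arcs of $C$ of any one type form a parallel family. Call the first and last arcs of each family {\it outer}. There are at most $6m$ outer arcs, so it is enough to show that every length $\ell$ that occurs is the length of a component containing an outer arc.

Suppose not, and let $c$ be any component of length $\ell$. On each side of each arc of $c$ lies a rectangle reaching to the next parallel arc. Since $\bdy M$ is orientable, the rectangles on either side of $c$ fit together into an annulus, whose other boundary curve is again a component of length $\ell$. The union of these annuli, over all such $c$, is a closed surface in $\bdy M$ containing no vertex. This is impossible.
\end{proof}

Next we write down equations that keep chosen boundary curves whole. Let $\Gamma$ be a normal curve in $\bdy M$ with components $\gamma_1,\dots,\gamma_r$, where $r\ge0$. It cuts the edges of $\bdy M$ into {\it segments}. Two normal arcs disjoint from $\Gamma$ have the same {\it $\Gamma$--type} if they join the same two segments. If $z$ is a vector indexed by the $\Gamma$--types, let $\bar z$ be the vector indexed by the ordinary arc types that is obtained by adding up the coordinates of $z$ belonging to each ordinary type.

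The system $\E(\Gamma)$ has unknowns $(x,y,z)$, where $x$ is indexed by the normal disk types, $y=(y^1,\dots,y^r)$, and $z$ is indexed by the $\Gamma$--types. Its equations are:
\begin{enumerate}
\item the matching equations for $x$;
\item for each segment, the equation saying that $z$ counts equally many arcs ending on that segment in the two adjacent triangles of $\bdy M$;
\item $\bdy x=y^1v(\gamma_1)+\dots+y^rv(\gamma_r)+\bar z$.
\end{enumerate}

\begin{lem}\label{realize}
Suppose $(x,y,z)$ is a solution of $\E(\Gamma)$ and $x$ is the vector of a normal surface $G$. Then $\abs{\bdy G}\ge\norm{y}$, and $\abs{\bdy G}\ge\norm{y}+1$ if $z\ne0$.
\end{lem}

\begin{proof}
The curve $\Gamma$ cuts each triangle of $\bdy M$ into one central piece and some corners and rectangles. A corner or rectangle carries one $\Gamma$--type. The central piece carries three, arranged like the three arc types of a triangle. Hence the arcs counted by $z$ can be drawn disjoint from each other and from $\Gamma$. By (2) they join up to form a normal curve $R$ disjoint from $\Gamma$, which is nonempty if $z\neq0$.

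For each $j$, add to $R$ a family of $y^j$ parallel copies of $\gamma_j$, drawn close to $\gamma_j$. The result is a normal curve with $\norm{y}+\abs{R}$ components. By (3) its vector is $\bdy x$, so it is normally isotopic to $\bdy G$.
\end{proof}

\begin{prop}\label{count}
From the triangulation of $M$ one can compute a number $N$ such that every normal surface $F$ is a sum $\sum F_i$ of connected normal surfaces (repetitions allowed), each having at most $N$ normal disks, with
$$\abs{\bdy F}\le\sum\abs{\bdy F_i}.$$
\end{prop}

\begin{proof}
Set $N_0=0$. Given $N_k$, consider the normal curves $\Gamma$ whose components have length at most $N_k$ and lie in distinct normal isotopy classes. Up to normal isotopy there are finitely many such $\Gamma$, and we can list them. Compute an integer $N_{k+1}>N_k$ such that $\norm{u}\le N_{k+1}$ for every fundamental solution $u$ of each of the corresponding systems $\E(\Gamma)$. Put $N=N_{6m+1}$.

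Let $F$ be a normal surface, with vector $x$. By Lemma \ref{lengths}, one of the $6m+1$ disjoint intervals $(N_k,N_{k+1}]$, $0\le k\le 6m$, contains the length of no component of $\bdy F$. Fix such a $k$. Every component of $\bdy F$ is then either {\it short}, of length at most $N_k$, or {\it long}, of length greater than $N_{k+1}$.

Form $\Gamma=\gamma_1\cup\dots\cup\gamma_r$ by choosing one short component of $\bdy F$ from each normal isotopy class that occurs, and let $y^j$ be the number of components of $\bdy F$ in the class of $\gamma_j$. Let $R$ be the union of the long components. It is disjoint from $\Gamma$; let $z$ count its arcs by $\Gamma$--type. Then $(x,y,z)$ is a solution of $\E(\Gamma)$. Write it as a sum of fundamental solutions,
$$(x,y,z)=\sum_i(x_i,y_i,z_i).$$
Since $x_i\le x$ in every coordinate, $x_i$ is admissible. So it is the vector of a normal surface $F_i$. We have $F=\sum F_i$, and $F_i$ has $\norm{x_i}\le N_{k+1}\le N$ normal disks.

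Let $s$ be the number of indices $i$ with $z_i\ne0$. The length of $R$ is $\norm{z}$, so
$$N_{k+1}\abs{R}\ \le\ \norm{z}\ =\ \sum_i\norm{z_i}\ \le\ N_{k+1}\,s.$$
Thus $\abs{R}\le s$, and Lemma \ref{realize} gives
$$\abs{\bdy F}\ =\ \norm{y}+\abs{R}\ \le\ \sum_i\norm{y_i}+s\ \le\ \sum_i\abs{\bdy F_i}.$$
Finally, replace each $F_i$ by its components.
\end{proof}

\section{Finding planar surfaces}

We begin with the routine passage to irreducible manifolds.

\begin{lem}\label{spheres}
Let $\Sigma$ be a finite union of disjoint $2$--spheres in the interior of $M$. If $M$ contains an essential planar surface, then so does $M_\Sigma$. Conversely, an essential planar surface in $M_\Sigma$, once pushed off the capping balls, is essential in $M$.
\end{lem}

\begin{proof}
A planar surface $P$ disjoint from $\Sigma$ is essential in $M$ if and only if it is essential in $M_\Sigma$. Indeed, a compressing or $\bdy$--compressing disk in $M_\Sigma$ can be pushed off the capping balls, and one in $M$ can be made disjoint from $\Sigma$ by surgery along circles innermost on $\Sigma$. Neither operation changes the boundary of the disk.

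It remains to show that an essential planar surface $P\subset M$, chosen to meet $\Sigma$ transversely in as few circles as possible, is disjoint from $\Sigma$. If it is not, there is a disk $E\subset\Sigma$ with $E\cap P=\bdy E$, and $\bdy E$ bounds a disk $E'\subset P$. The surface $P'=(P\setminus E')\cup E$ is homeomorphic to $P$ and has the same boundary. A compressing or $\bdy$--compressing disk for $P'$ could be isotoped so that its boundary misses $E$, and then made disjoint from $E'$ by surgery along circles innermost on $E'$. It would then be a disk of the same kind for $P$. So $P'$ is essential, and pushing $E$ off $\Sigma$ contradicts the choice of $P$.
\end{proof}

\begin{prop}\label{bound}
Suppose $M$ is irreducible and $\bdy$--irreducible, and let $N$ be as in Proposition \ref{count}. If $M$ contains an essential planar surface, then it contains a normal one with at most $2N$ normal disks.
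\end{prop}

\begin{proof}
Let $P$ be an essential planar surface. It is not a disk, since $M$ is $\bdy$--irreducible. By Theorem \ref{summands}(a) we may take it to be normal and of least weight in its isotopy class. Write $P=\sum F_i$ as in Proposition \ref{count}. Then
$$2=\chi(P)+\abs{\bdy P}\le\sum_i\bigl(\chi(F_i)+\abs{\bdy F_i}\bigr),$$
so some summand $G$ has $\chi(G)+\abs{\bdy G}>0$. Capping off the boundary curves of the connected surface $G$ by abstract disks therefore gives a sphere or a projective plane. In the first case let $Q=G$. In the second let $Q=2G$, which is the orientable double cover of $G$ because $M$ is orientable.

In both cases $Q$ is connected and orientable, has genus zero and at most $2N$ normal disks, and is a summand of $2P$. By Theorem \ref{summands}(b), $Q$ is incompressible and $\bdy$--incompressible and is neither a sphere nor a disk. So $Q$ is an essential planar surface.
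\end{proof}

\begin{thm}\label{main}
There is an algorithm that takes a triangulated compact orientable $3$--manifold $M$, in particular a link-manifold, and either constructs an essential planar surface in $M$ or determines that $M$ has none.
\end{thm}

\begin{proof}
Construct $\Sigma$ by Theorem \ref{algorithms}(a) and triangulate $M_\Sigma$. By Lemma \ref{spheres} it suffices to treat each component of $M_\Sigma$ that has boundary, so we may assume $M$ is irreducible. Theorem \ref{algorithms}(b) either supplies an essential disk, and we are done, or shows that $M$ is $\bdy$--irreducible.

In the latter case compute $N$ and construct the finitely many normal surfaces with at most $2N$ normal disks. Keep the connected ones $Q$ with $\chi(Q)+\abs{\bdy Q}=2$ and $\abs{\bdy Q}\ge2$, and test each of them by Theorem \ref{algorithms}(c). A surface that passes is an essential planar surface. If none passes, then $M$ has no essential planar surface, by Proposition \ref{bound}.
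\end{proof}

\begin{rem}\label{wording}
In \cite{JRS} a surface is called essential when it is incompressible and not parallel into $\bdy M$. For planar surfaces in an irreducible link-manifold this agrees with our definition. In one direction, a boundary-parallel planar surface is either $\bdy$--compressible or a disk with trivial boundary. In the other, a disk with trivial boundary is boundary-parallel by irreducibility, and an incompressible, $\bdy$--compressible planar surface is a boundary-parallel annulus \cite[Section 1.2]{Hat}.

For a reducible link-manifold, the algorithm of \cite{JRS} decides whether some prime factor contains an essential planar surface. By Lemma \ref{spheres}, this is the question answered by Theorem \ref{main}. If instead the words ``not parallel into $\bdy M$'' are applied literally in a reducible link-manifold, the answer is always yes: tubing a sphere from Theorem \ref{algorithms}(a) to $\bdy M$ constructs a disk that is not boundary-parallel. So the theorem of the Introduction holds on either reading.
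\end{rem}

\end{document}
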